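\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal bounds for graphs with high inducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inducibility $\ind(H)$ of a $k$-vertex graph $H$ is the largest possible proportion of $k$-vertex sets in a large graph that induce a copy of $H$. We prove that $\ind(H)\le 2/e^2+o_k(1)$ unless $H$ or its complement is a star or has at most one edge. The constant is best possible, and this confirms a conjecture of Ueltzen. We also prove the corresponding conjecture of Grebennikov and Kwan on edge statistics. More generally, for every fixed $D$ we determine asymptotically the maximum inducibility of a $k$-vertex graph that does not have $k-D$ freely permutable vertices. The main tool is a sharp anti-concentration inequality in terms of the number of edges in a spanning forest. Finally, we show that for hypergraphs no constant below $1/e$ works for all uniformities, already in the case of two edges.
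\end{abstract}

\section{Introduction}

Let $H$ be a graph on $k$ vertices and let $G$ be a graph on $n\ge k$ vertices. We write $I(H,G)$ for the probability that a uniformly random $k$-subset of $V(G)$ induces a copy of $H$. The maximum of $I(H,G)$ over all $n$-vertex graphs $G$ is non-increasing in $n$. Its limit is the \emph{inducibility} $\ind(H)$, introduced by Pippenger and Golumbic~\cite{PG}. If we only ask that the random set induces exactly $\ell$ edges, the same procedure defines the \emph{edge-inducibility} $\ind(k,\ell)$. Both quantities are invariant under complementation, so one may assume that the number of edges is $\ell\le\frac12\binom k2$.

Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} conjectured that $\ind(k,\ell)\le 1/e+o_k(1)$ for $0<\ell<\binom k2$. This was proved in a combination of works by Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}. The value $1/e$ is attained asymptotically by the star $K_{1,k-1}$ and by the graph with one edge.

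Ueltzen~\cite[Theorem 1.2]{U} showed that every other graph with $1\le\ell\le\frac12\binom k2$ edges has inducibility at most $c+o_k(1)$, where $c<1/e$ is an absolute constant. He conjectured that one can take $c=2/e^2\approx 0.271$~\cite[Conjecture 1.6]{U}, and proved this for graphs with $\Omega_k(k)$ non-isolated vertices. Grebennikov and Kwan~\cite{GK} then obtained $c=0.33$ by a computer-assisted argument, and verified the conjecture for graphs with at least $60$ edges. Our first result is the full conjecture.

\begin{theorem}\label{thm:main}
Let $H\not\cong K_{1,k-1}$ be a graph with $k$ vertices and $\ell$ edges, where $2\le\ell\le\frac12\binom k2$. Then
\[
\ind(H)\le\frac{2}{e^2}+o_k(1).
\]
\end{theorem}

As observed in~\cite{U}, equality holds for the graph with two disjoint edges, for $K_{2,k-2}$, and for $K_{2,k-2}$ with an edge added inside the smaller part.

The constants $1/e$ and $2/e^2$ are the values at $1$ and $2$ of the decreasing function
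\[
\phi(t):=\frac{t^t}{t!\,e^t},\qquad \phi(0):=1.
\]
Our second result gives a meaning to every value $\phi(t)$. It uses the following notion from~\cite{U}.

\begin{definition}
A set $V_0\subseteq V(H)$ \emph{tames} $H$ if every permutation of $V(H)$ that fixes $V_0$ pointwise is an automorphism of $H$. The graph $H$ is \emph{$D$-tame} if it is tamed by a set of at most $D$ vertices.
\end{definition}

Ueltzen~\cite[Theorem 1.4]{U} proved that for every $\gamma>0$ there is a $D$ such that all graphs with inducibility at least $\gamma$ are $D$-tame. For large graphs, we find the optimal relation between $\gamma$ and $D$.

\begin{theorem}\label{thm:tame}
Fix an integer $D\ge0$. The maximum of $\ind(H)$ over all $k$-vertex graphs $H$ that are not $D$-tame is
\[
\phi\bigl(\lfloor D/2\rfloor+1\bigr)+o_k(1).
\]
\end{theorem}

The maximum is attained asymptotically by a matching with $\lfloor D/2\rfloor+1$ edges together with isolated vertices. By Stirling's formula, the least $D$ such that all sufficiently large graphs with inducibility at least $\gamma$ are $D$-tame is therefore asymptotic to $1/(\pi\gamma^2)$ as $\gamma\to0$.

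The bounds of Grebennikov and Kwan also apply to edge-inducibilities. For $\ell\le\frac12\binom k2$, $\ell\ne k-1$ and large $k$, they proved that $\ind(k,\ell)<0.33$ if $\ell\ge2$, and that $\ind(k,\ell)\le2/e^2+o_k(1)$ if $\ell\ge60$. They conjectured that the second bound holds for all $\ell\ge2$ (see the discussion after~\cite[Theorem 1.5]{GK}). We confirm this as well.

\begin{theorem}\label{thm:edges}
If $2\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$, then
\[
\ind(k,\ell)\le\frac2{e^2}+o_k(1).
\]
Moreover, $\ind(k,2)=2/e^2+o_k(1)$.
\end{theorem}

The cases left open in~\cite{GK} follow from a more precise bound.

\begin{theorem}\label{thm:few-edges}
Let $\ell\ge1$ and $k>108\ell^2$, and let $t$ be the least positive integer with $\binom{t+1}2\ge\ell$. Then
\[
\ind(k,\ell)\le\frac{\phi(t)}{1-3(4\ell^2/k)^{1/3}}.
\]
\end{theorem}

\begin{remark}
For $\ell\to\infty$ with $\ell=o(\sqrt k)$, this gives $\ind(k,\ell)\le(1+o(1))(8\pi^2\ell)^{-1/4}$. If $\ell=\binom{t+1}2$, then a clique on a $(t+1)/k$ fraction of the vertices shows that $\ind(k,\ell)\ge\phi(t+1)$, by Lemma~\ref{lem:phi}. So in this range we obtain the best possible constant in the bound $O(\ell^{-1/4})$ of Fox and Sauermann~\cite[Theorem 1.3]{FS}.
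\end{remark}

Inducibility is defined in the same way for $u$-uniform hypergraphs. Jain, Kwan, Mubayi and Tran~\cite{JKMT} extended the bound $1/e+o_k(1)$ to every fixed $u$. They conjectured that it can be improved unless the number of edges or non-edges has the form $\binom{k-s}{u-s}$. Our last result shows that such an improvement cannot be independent of $u$, even for hypergraphs with two edges. In particular, Theorems~\ref{thm:main} and~\ref{thm:edges} do not extend to large uniformities.

\begin{theorem}\label{thm:hyper}
Fix $\ell\ge1$. Let $H_{k,u}$ be the $u$-uniform hypergraph with $k$ vertices and $\ell$ edges, all of which contain the same set of $u-1$ vertices. Then
\[
\liminf_{k\to\infty}\ind(H_{k,u})\ge\frac1e-o_u(1).
\]
\end{theorem}

\section{Preliminaries and proof approach}

We rely on two earlier results. The first is needed for Theorems~\ref{thm:main} and~\ref{thm:tame}, and the second only for Theorem~\ref{thm:edges}.

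\begin{theorem}[{Ueltzen~\cite[Theorem 1.4]{U}}]\label{thm:U}
For every $\gamma>0$ there is a positive integer $D$ such that every graph $H$ with $\ind(H)\ge\gamma$ is $D$-tame.
\end{theorem}

\begin{theorem}[{Grebennikov and Kwan~\cite[Theorem 1.5]{GK}}]\label{thm:GK}
If $60\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$, then $\ind(k,\ell)\le2/e^2+o_k(1)$.
\end{theorem}

Our upper bounds are expressed in terms of the following parameter.

\begin{definition}
Let $G$ be a graph and let $B\subseteq V(G)$ be a set of \emph{marked} vertices. The \emph{rank} of a set $W\subseteq V(G)$ is
\[
\rho_{G,B}(W):=|W|-\#\{\text{components of $G[W]$ that are disjoint from $B$}\}.
\]
A vertex $x\in W$ is \emph{essential in $W$} if it is marked or has a neighbor in $W$. A function $f\colon2^{V(G)}\to\IR$ is \emph{admissible for $(G,B)$} if $f(W\cup\{x\})\ge f(W)$ for all $W$ and all $x\notin W$, with strict inequality whenever $x$ is essential in $W\cup\{x\}$.
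\end{definition}

For $B=\emptyset$, the rank of $W$ is the number of edges in a spanning forest of $G[W]$.

\begin{fact}\label{fact:rank}
Let $G$ be a graph and $B\subseteq V(G)$.
\begin{itemize}
\item[(1)] The function $\rho_{G,B}$ is admissible for $(G,B)$, and deleting an inessential vertex does not change its value. A set of rank $r$ has at least $r$ and at most $2r$ essential vertices.
\item[(2)] If $B=\emptyset$, then $W\mapsto|E(G[W])|$ is admissible, and deleting an inessential vertex does not change its value. A set of rank $r$ induces at most $\binom{r+1}2$ edges.
\end{itemize}
\end{fact}

\begin{proof}
When we add a vertex $x$ to $W$, the number of components disjoint from $B$ grows by one if $x$ is inessential, and does not grow otherwise. This gives the first sentence of (1). An inessential vertex forms a component that contributes $0$ to the rank. Any other component $C$ contributes between $|C|/2$ and $|C|$, which gives the second sentence.

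The first sentence of (2) is immediate. For the second, note that a component of rank $r_i$ has at most $\binom{r_i+1}2$ edges, and that $r\mapsto\binom{r+1}2$ is superadditive.
\end{proof}

The main technical result of this paper is the following inequality. A \emph{$p$-random} subset contains each element independently with probability $p$.

\begin{theorem}\label{thm:key}
Let $f$ be admissible for $(G,B)$, let $\ell\in\IR$, and let $j$ be a positive integer. Suppose that every set on which $f$ takes the value $\ell$ has rank at least $j$. Then, for $p\in(0,1)$ and a $p$-random subset $W$ of $V(G)$,
\[
\IP[f(W)=\ell]\le\max_{N\ge0}\IP[\Bin(N,p)=j]\le\frac{\phi(j)}{(1-p)^j}.
\]
\end{theorem}

The first inequality is tight for all $p$ and $j$, as can be seen by marking all vertices and taking $f(W)=|W|$ and $\ell=j$. We apply it through a version for random sets of a given size.

\begin{lemma}\label{lem:slice}
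In the setting of Theorem~\ref{thm:key}, suppose in addition that deleting an inessential vertex does not change the value of $f$. Suppose also that every set on which $f$ takes the value $\ell$ has at most $m$ essential vertices, where $m\ge1$. If $27m^2<k<n:=|V(G)|$, then a uniformly random $k$-subset $W$ of $V(G)$ satisfies
\[
\IP[f(W)=\ell]\le\frac{\phi(j)}{(1-k/n)^j\bigl(1-3(m^2/k)^{1/3}\bigr)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:few-edges} assuming Lemma~\ref{lem:slice}]
Let $G$ be a graph on $n>k$ vertices, and take $B=\emptyset$ and $f(W)=|E(G[W])|$. A set inducing $\ell$ edges has at most $2\ell$ essential vertices, and by Fact~\ref{fact:rank} it has rank at least $t$. Apply Lemma~\ref{lem:slice} with $j=t$ and $m=2\ell$, and let $n\to\infty$.
\end{proof}

For tame graphs, Lemma~\ref{lem:slice} leads to the following bound.

\begin{theorem}\label{thm:tame-bound}
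Fix a positive integer $D$. Let $H$ be a graph on $k>2D$ vertices that is tamed by a set $V_0$ with $|V_0|\le D$, and suppose that $V(H)\setminus V_0$ is stable. Define
\[
S:=\{v\in V(H)\mid d_H(v)\ge k/2\},\qquad T:=\{v\in V(H)\setminus S\mid S\not\subseteq\Gamma_H(v)\},
\]
where $\Gamma_H(v)$ is the neighborhood of $v$, and let $s:=|S|$ and $r:=\rho_{H,T}(V(H)\setminus S)$. Then $H$ is $(s+2r)$-tame, and
\[
\ind(H)\le\phi(s)\phi(r)+o_k(1)\le\phi(s+r)+o_k(1).
\]
\end{theorem}

The complement of a taming set is a clique or a stable set. So for every $D$-tame graph $H$ on more than $2D$ vertices, Theorem~\ref{thm:tame-bound} applies to $H$ or to $\bar H$. Note also that $H$ and $\bar H$ have the same taming sets.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:tame-bound}]
Let $D$ be given by Theorem~\ref{thm:U} for $\gamma=2/e^2$. We may assume that $H$ is $D$-tame and that $k$ is large. Apply Theorem~\ref{thm:tame-bound} to a suitable $H^*\in\{H,\bar H\}$. If $(s,r)$ is $(0,0)$, $(0,1)$ or $(1,0)$, then $H^*$ has no edge, has exactly one edge, or is $K_{1,k-1}$, respectively. For $k\ge5$, our assumptions on $H$ exclude these three graphs and their complements. Hence $s+r\ge2$, and $\ind(H)\le\phi(2)+o_k(1)$.
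\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame} assuming Theorem~\ref{thm:tame-bound}]
Let $t:=\lfloor D/2\rfloor+1$, and let $D'$ be given by Theorem~\ref{thm:U} for $\gamma=\phi(t)$. Consider a large graph $H$ that is not $D$-tame. If $H$ is not $D'$-tame, then $\ind(H)<\phi(t)$. Otherwise, apply Theorem~\ref{thm:tame-bound} with the constant $D'$ to $H$ or $\bar H$. Since $H$ is $(s+2r)$-tame, we have $s+2r>D$ and thus $s+r\ge t$. It follows that $\ind(H)\le\phi(t)+o_k(1)$.

For the lower bound, let $H$ consist of $t$ disjoint edges and $k-2t$ isolated vertices, where $k>2t+D$. A taming set of size at most $D$ would miss an isolated vertex, and hence would contain all $2t>D$ non-isolated vertices. So $H$ is not $D$-tame. In the random graph $G(n,p)$ with $p=t/\binom k2$, any given $k$-set induces a copy of $H$ with probability
\[
\frac{k!}{(k-2t)!\,2^t\,t!}\,p^t(1-p)^{\binom k2-t}=\phi(t)+o_k(1).
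\]
Therefore $\ind(H)\ge\phi(t)-o_k(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
For $2\le\ell\le59$ we use Theorem~\ref{thm:few-edges}, in which $t\ge2$. For $\ell\ge60$ we use Theorem~\ref{thm:GK}. The lower bound on $\ind(k,2)$ is the case $t=2$ of the construction above.
\end{proof}

\begin{remark}
Since $\phi(1)^2<\phi(3)$, the same argument shows that a graph as in Theorem~\ref{thm:main} has inducibility at most $\phi(3)+o_k(1)\approx0.224$ unless $(s,r)$ is $(2,0)$ or $(0,2)$. Up to complementation, this leaves five graphs. Three of them are the equality cases listed after Theorem~\ref{thm:main}. The other two are a triangle and a path with two edges, each with $k-3$ isolated vertices. For these two we only prove the bound of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Proof approach}

We prove Theorem~\ref{thm:key} in Section~\ref{sec:key}. Lemma~\ref{lem:slice} and Theorem~\ref{thm:tame-bound} are deduced from it in Sections~\ref{sec:slice} and~\ref{sec:tame}, and Section~\ref{sec:hyper} contains the construction for Theorem~\ref{thm:hyper}.

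Two special cases of Theorem~\ref{thm:key} are essentially known. For $j=1$ and the number of edges, it is a Poisson-type inequality as in~\cite{FKS,FS,MMNT}. When all vertices are marked, the level sets of $f$ are antichains and the bound follows from the LYM inequality, which is used in this way in~\cite{GK}. The difficulty in general is that adding one vertex can increase the rank by more than one. For example, the center of a path with two edges increases it from $0$ to $2$.

We avoid such jumps by exposing the random set one component at a time. Whenever we find a vertex of $W$, we mark its neighbors, and we always expose marked vertices first. A marked vertex of $W$ then uses up exactly one unit of rank, and the first vertex of a new component uses up none.

A bound on $\IP[f(W)=\ell]$ alone is not strong enough for an induction along this process. Instead, we bound $\IP[f(W)\le\ell]$ by a concave function of $\IP[f(W)<\ell]$, chosen so that equality holds for binomial distributions. The scheme of reducing such a bound to a two-point inequality is that of Bobkov's proof of an isoperimetric inequality on the cube~\cite{B}. The resulting estimate can be viewed as a binomial analogue of the Gaussian reverse isoperimetric inequality of Bakry and Ledoux~\cite{BL}. We do not use either result.

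\subsection{Notation}

For a vertex $v$ of a graph $G$, we write $\Gamma_G(v)$ for its neighborhood and $d_G(v)$ for its degree. The subgraph induced by $W$ is $G[W]$, and $G-v$ is obtained by deleting $v$. Our asymptotic notation follows~\cite{U}. A term $o_k(1)$ tends to $0$ as $k\to\infty$, at a rate depending only on the parameters declared to be fixed. A term $o_{n\mid k}(1)$ tends to $0$ as $n\to\infty$ for each $k$. The elementary properties of $\phi$ that we need are collected in Lemma~\ref{lem:phi}.

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Let $q:=1-p$. For integers $j\ge-1$ and $N\ge0$, define
\[
b_j(N):=\IP[\Bin(N,p)=j],\qquad F_j(N):=\IP[\Bin(N,p)\le j].
\]
We extend $F_j$ to $[0,\infty)$ by linear interpolation. Note that $F_{-1}=0$. For $j\ge0$ and $z\ge0$, we have
\begin{equation}\label{eq:pascal}
F_j(z+1)=qF_j(z)+pF_{j-1}(z).
\end{equation}
For integral $z$ this follows by conditioning on the last trial, and it is preserved by interpolation. In particular, $F_j$ has slope $-p\,b_j(N)$ on $[N,N+1]$. So $F_j$ equals $1$ on $[0,j]$, and it is a decreasing bijection from $[j,\infty)$ to $(0,1]$.

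\begin{definition}
Let $g_0\colon[0,1]\to[0,1]$ be the constant function $1$. For $j\ge1$, define $g_j\colon[0,1]\to[0,1]$ by $g_j(0):=0$ and
\[
g_j(F_{j-1}(z)):=F_j(z)\qquad\text{for }z\ge j-1.
\]
\end{definition}

Let $j\ge1$. The function $g_j$ is continuous and non-decreasing, and $g_j(1)=1$. For an integer $N\ge j-1$ and $z\in(N,N+1)$, we have
\begin{equation}\label{eq:slope}
g_j'(F_{j-1}(z))=\frac{b_j(N)}{b_{j-1}(N)}=\frac{(N-j+1)p}{jq}.
\end{equation}
The right-hand side increases with $N$, while $F_{j-1}(z)$ decreases with $z$. Hence $g_j$ is concave.

The following two-point inequality will handle the exposure of a marked vertex.

\begin{claim}\label{claim:two-point}
Let $j\ge1$, and suppose that $L_0,L_1,M_0,M_1\in[0,1]$ satisfy
\[
M_0\le g_j(L_0),\qquad M_1\le g_{j-1}(L_1),\qquad M_1\le L_0.
\]
Then $qM_0+pM_1\le g_j(qL_0+pL_1)$.
\end{claim}

\begin{proof}
If $L_0=0$, then $M_0=M_1=0$ and there is nothing to prove. Otherwise, write $L_0=F_{j-1}(z)$ with $z\ge j-1$, and let $y_0:=F_{j-2}(z)$. Applying \eqref{eq:pascal} twice gives
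\begin{equation}\label{eq:on-curve}
g_j(qL_0+py_0)=g_j(F_{j-1}(z+1))=F_j(z+1)=qg_j(L_0)+pL_0.
\end{equation}
If $L_1\ge y_0$, the claim follows from \eqref{eq:on-curve}, because $g_j$ is non-decreasing, $M_0\le g_j(L_0)$ and $M_1\le L_0$.

Now suppose that $L_1<y_0$. Then $y_0>0$, so $j\ge2$ and $g_{j-1}(y_0)=L_0$. We show that
\[
h(y):=g_j(qL_0+py)-p\,g_{j-1}(y)
\]
is non-increasing on $[0,y_0]$. This function is continuous, and it is piecewise linear on every compact subinterval of $(0,y_0]$. It therefore suffices to check that its right derivative is non-positive at $y=F_{j-2}(w)$ for every non-integral $w>z$. Let $N:=\lfloor w\rfloor\ge j-1$. Since $L_0\ge F_{j-1}(w)$, we get from \eqref{eq:pascal} that
\[
qL_0+py\ge qF_{j-1}(w)+pF_{j-2}(w)=F_{j-1}(w+1).
\]
By concavity and \eqref{eq:slope}, the right derivative of $g_j$ at $qL_0+py$ is at most
\[
g_j'(F_{j-1}(w+1))=\frac{(N-j+2)p}{jq}\le\frac{(N-j+2)p}{(j-1)q}=g_{j-1}'(y).
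\]
So $h$ is indeed non-increasing. By \eqref{eq:on-curve}, it follows that $h(L_1)\ge h(y_0)=qg_j(L_0)$. Hence
\[
g_j(qL_0+pL_1)\ge qg_j(L_0)+p\,g_{j-1}(L_1)\ge qM_0+pM_1.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:profile}
Let $j\ge0$, let $f$ be admissible for $(G,B)$, and suppose that every set on which $f$ takes the value $\ell$ has rank at least $j$. Then a $p$-random subset $W$ of $V(G)$ satisfies
\[
\IP[f(W)\le\ell]\le g_j\bigl(\IP[f(W)<\ell]\bigr).
\]
\end{claim}

\begin{proof}
We use induction on $|V(G)|$, for all $j$, $B$ and $f$ simultaneously. The case $j=0$ is trivial, so let $j\ge1$. Write $L:=\IP[f(W)<\ell]$ and $M:=\IP[f(W)\le\ell]$. If $V(G)=\emptyset$, then $f(\emptyset)\ne\ell$, as the empty set has rank $0$. Thus $L=M\in\{0,1\}$ and $M=g_j(L)$.

Otherwise, choose a vertex $x$, taking $x\in B$ if $B\ne\emptyset$. Let $G':=G-x$ and
\[
B_0:=B\setminus\{x\},\qquad B_1:=B_0\cup\Gamma_G(x).
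\]
For $X\subseteq V(G')$, define $f_0(X):=f(X)$ and $f_1(X):=f(X\cup\{x\})$. Clearly, $f_0$ is admissible for $(G',B_0)$. If a vertex is essential in $X$ with respect to $(G',B_1)$, then it is essential in $X\cup\{x\}$ with respect to $(G,B)$. Hence $f_1$ is admissible for $(G',B_1)$.

Let $W':=W\setminus\{x\}$, which is a $p$-random subset of $V(G')$. For $i\in\{0,1\}$, let $L_i:=\IP[f_i(W')<\ell]$ and $M_i:=\IP[f_i(W')\le\ell]$. Then
\[
L=qL_0+pL_1,\qquad M=qM_0+pM_1.
\]
Since $\rho_{G',B_0}(X)=\rho_{G,B}(X)$ for all $X\subseteq V(G')$, the inductive hypothesis gives $M_0\le g_j(L_0)$.

Suppose first that $B=\emptyset$. The components of $G[X\cup\{x\}]$ are the component containing $x$ and the components of $G'[X]$ that are disjoint from $B_1=\Gamma_G(x)$. Therefore
\[
\rho_{G,B}(X\cup\{x\})=\rho_{G',B_1}(X).
\]
The inductive hypothesis gives $M_1\le g_j(L_1)$, and $M\le g_j(L)$ follows from the concavity of $g_j$.

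Now suppose that $x\in B$. The components of $G[X\cup\{x\}]$ that are disjoint from $B$ are exactly the components of $G'[X]$ that are disjoint from $B_1$. Therefore
\[
\rho_{G,B}(X\cup\{x\})=\rho_{G',B_1}(X)+1,
\]
and the inductive hypothesis gives $M_1\le g_{j-1}(L_1)$. As $x$ is marked, admissibility yields $f_1(X)>f_0(X)$ for every $X$. So $f_1(W')\le\ell$ implies $f_0(W')<\ell$, which shows that $M_1\le L_0$. Now Claim~\ref{claim:two-point} gives $M\le g_j(L)$.
\end{proof}

To finish the proof of Theorem~\ref{thm:key}, let $L:=\IP[f(W)<\ell]$. By Claim~\ref{claim:profile}, we have $\IP[f(W)=\ell]\le g_j(L)-L$. This is $0$ if $L=0$. Otherwise, $L=F_{j-1}(z)$ for some $z\ge j-1$, and
\[
g_j(L)-L=F_j(z)-F_{j-1}(z)
\]
is a convex combination of $b_j(\lfloor z\rfloor)$ and $b_j(\lfloor z\rfloor+1)$. This proves the first inequality of the theorem. The second one is Lemma~\ref{lem:phi}(4). \qed

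\section{Proof of Lemma~\ref{lem:slice}}\label{sec:slice}

For $0\le i\le n$, let $a_i$ be the probability that $f$ takes the value $\ell$ on a uniformly random $i$-subset of $V(G)$. For $i\le k$, we can generate such a set by deleting $k-i$ random vertices from a uniformly random $k$-set $W$. Suppose that $f(W)=\ell$. Then the probability that some essential vertex of $W$ is deleted is at most $m(k-i)/k$. If none is deleted, the value of $f$ does not change. Hence
\begin{equation}\label{eq:thin}
a_i\ge\left(1-\frac{m(k-i)}k\right)a_k\qquad\text{for }0\le i\le k.
\end{equation}

Let $\eta:=(m^2/k)^{1/3}<1/3$ and $\Delta:=\eta k/m$, so that $\Delta<k/3$ and $m\Delta/k=k/\Delta^2=\eta$. Let $W_p$ be a $p$-random subset of $V(G)$ with $p:=(k-\Delta)/n$. Its size has mean $k-\Delta$ and variance at most $k$. By Chebyshev's inequality, $k-2\Delta\le|W_p|\le k$ holds with probability at least $1-\eta$. Conditioned on its size, $W_p$ is uniformly distributed. So \eqref{eq:thin} implies
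\[
\IP[f(W_p)=\ell]\ge(1-\eta)(1-2\eta)a_k\ge(1-3\eta)a_k.
\]
By Theorem~\ref{thm:key} and $p\le k/n$, the left-hand side is at most $\phi(j)(1-k/n)^{-j}$. This proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:tame-bound}}\label{sec:tame}

Both the taming set and the partition of the host graph by degrees that we use here are taken from~\cite[Fact 3.5 and Section 4]{U}. The new ingredient is the application of Lemma~\ref{lem:slice} to the vertices of low degree.

Each vertex of $V_0$ is adjacent to all or to none of the vertices in the stable set $V(H)\setminus V_0$. Since $k>2D$, it follows that $S\subseteq V_0$, that each vertex outside $V_0$ has neighborhood $S$, and that
\begin{equation}\label{eq:gap}
d_H(v)\ge k-D\quad\text{for }v\in S,\qquad d_H(v)\le D\quad\text{for }v\notin S.
\end{equation}
Let $U$ be the set of vertices that are essential in $V(H)\setminus S$ with respect to $(H,T)$. A vertex outside $S$ lies in $U$ if and only if its neighborhood is not $S$. Hence $U\subseteq V_0$, and $S\cup U$ tames $H$. By Fact~\ref{fact:rank}, we have $r\le|U|\le2r$. So $H$ is $(s+2r)$-tame, and $s,r\le D$.

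It remains to bound $\ind(H)$, and we may assume that $k$ is large in terms of $D$. Let $G$ be a graph on $n>2k$ vertices, and let $W$ be a uniformly random $k$-subset of $V(G)$. Define
\[
V^+:=\{v\in V(G)\mid d_G(v)\ge(n-1)/2\},\qquad V^-:=V(G)\setminus V^+.
\]
Let $\mathcal B$ be the event that, in $G[W]$, some vertex of $W\cap V^+$ has degree at most $D$ or some vertex of $W\cap V^-$ has degree at least $k-D$.

\begin{claim}\label{claim:bad}
We have $\IP[\mathcal B]\le o_k(1)$.
\end{claim}

\begin{proof}
Conditioned on $v\in W$, the degree of $v$ in $G[W]$ is hypergeometric with sample size $k-1$. Its mean is at least $(k-1)/2$ for $v\in V^+$, and less than $(k-1)/2$ for $v\in V^-$. So $v$ can only cause $\mathcal B$ through a one-sided deviation of at least $(k-1)/2-D$. Hoeffding's inequality for sampling without replacement~\cite{H} and a union bound give
\[
\IP[\mathcal B]\le n\cdot\frac kn\cdot\exp\left(-\frac{2((k-1)/2-D)^2}{k-1}\right)=o_k(1).\qedhere
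\]
\end{proof}

For $Z\subseteq V^+$, let $B(Z):=\{v\in V^-\mid Z\not\subseteq\Gamma_G(v)\}$. Consider the events
\[
\mathcal A_1:=\{|W\cap V^+|=s\},\qquad\mathcal A_2:=\{\rho_{G[V^-],B(W\cap V^+)}(W\cap V^-)=r\}.
\]
Suppose that $G[W]\cong H$ and that $\mathcal B$ fails. By \eqref{eq:gap}, any isomorphism maps $W\cap V^+$ onto $S$, and hence maps $W\cap B(W\cap V^+)$ onto $T$. So $\mathcal A_1$ and $\mathcal A_2$ hold. With Claim~\ref{claim:bad}, we obtain
\begin{equation}\label{eq:events}
I(H,G)\le\IP[\mathcal A_1\cap\mathcal A_2]+o_k(1).
\end{equation}

Let $\sigma:=|V^+|/n$. The laws of $k$ draws with and without replacement are at total variation distance at most $k^2/n$, so
\[
\IP[\mathcal A_1]=\binom ks\sigma^s(1-\sigma)^{k-s}+o_{n\mid k}(1).
\]
If $\sigma\ge1/2$, the first term is at most $k^D2^{D-k}=o_k(1)$. For every $\sigma$, parts (1) and (2) of Lemma~\ref{lem:phi} show that it is at most $\phi(s)+o_k(1)$.

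\begin{claim}\label{claim:conditional}
If $\sigma\le1/2$, then every $s$-subset $Z$ of $V^+$ satisfies
\[
\IP[\mathcal A_2\mid W\cap V^+=Z]\le\phi(r)+o_k(1)+o_{n\mid k}(1).
\]
\end{claim}

\begin{proof}
This is trivial for $r=0$, so let $r\ge1$. Conditioned on $W\cap V^+=Z$, the set $W\cap V^-$ is a uniformly random $(k-s)$-subset of $V^-$, and $|V^-|\ge n/2$. By Fact~\ref{fact:rank}, we can apply Lemma~\ref{lem:slice} to $(G[V^-],B(Z))$ and its rank function, with $\ell=j=r$ and $m=2r$. The claim follows since $s,r\le D$.
\end{proof}

For both ranges of $\sigma$, we conclude from \eqref{eq:events} that
\[
I(H,G)\le\phi(s)\phi(r)+o_k(1)+o_{n\mid k}(1).
\]
The error terms do not depend on $G$, so letting $n\to\infty$ gives the first inequality of the theorem. The second one is Lemma~\ref{lem:phi}(3). \qed

\section{Proof of Theorem~\ref{thm:hyper}}\label{sec:hyper}

We first build a random hypergraph in which edges are rare but, when present, usually come as a group of exactly $\ell$. We then take many disjoint copies. As in an example of Fox and Sauermann~\cite{FS} (see also~\cite{JKMT}), the edges are the supersets of a sparse random family.

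Let $a:=u-1$ be large in terms of $\ell$, and define
\[
\lambda:=\sqrt a,\qquad\eta:=a^{-1/4},\qquad\delta:=\eta\binom{a+\ell}{\ell}^{-1}.
\]
For a finite set $X$, declare each $a$-subset of $X$ to be a \emph{kernel} independently with probability $\delta$. Let $R(X)$ be the $u$-uniform hypergraph on $X$ whose edges are the $u$-sets containing a kernel. For $X'\subseteq X$, the subhypergraph of $R(X)$ induced by $X'$ has the same distribution as $R(X')$.

Now let $|X|$ be a Poisson random variable with mean $\lambda$. Let $\theta>0$ be the probability that $R(X)$ has an edge. Let $\theta'$ be the probability that $|X|=a+\ell$ and there is exactly one kernel. In the latter event, $R(X)$ has exactly $\ell$ edges, and all of them contain the kernel.

\begin{claim}\label{claim:cluster}
We have $\theta\le o_u(1)$ and $\theta'\ge(1-o_u(1))\theta$.
\end{claim}

\begin{proof}
Write $\pi_i:=\IP[|X|=a+i]$. By the choice of $\delta$,
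\[
\theta'=\pi_\ell\,\eta\,(1-\delta)^{\binom{a+\ell}\ell-1}\ge\pi_\ell\,\eta(1-\eta).
\]
An edge requires $|X|>a$ and at least one kernel, so
\[
\theta\le\sum_{i=1}^{\ell}\pi_i\binom{a+i}i\delta+\sum_{i>\ell}\pi_i.
\]
The $i$th term of the first sum is $\delta e^{-\lambda}\lambda^{a+i}/(a!\,i!)$. So its last term is $\pi_\ell\eta$, and each earlier term is at most $\ell/\lambda$ times the next one. In the second sum, we use $\pi_{i+1}\le(\lambda/a)\pi_i$. This yields
\[
\theta\le\frac{\pi_\ell\,\eta}{1-\ell/\lambda}+\frac{\pi_\ell}{\sqrt a-1}=(1+o_u(1))\,\pi_\ell\,\eta.
\]
Both assertions follow since $\eta=o_u(1)$.
\end{proof}

Let $K:=\lceil1/\theta\rceil$ and $k\ge K\lambda$. In a set of $n$ vertices, choose disjoint sets $V_1,\dots,V_K$ of size $\lfloor\lambda n/k\rfloor$. Let $G$ be the union of independent copies of $R(V_1),\dots,R(V_K)$, with all other vertices isolated, and let $W$ be a uniformly random $k$-subset of $V(G)$.

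As $n\to\infty$ and then $k\to\infty$, the sizes $|W\cap V_i|$ converge in distribution to $K$ independent Poisson random variables with mean $\lambda$. We have $G[W]\cong H_{k,u}$ if one of the sets $W\cap V_i$ has size $a+\ell$ and contains exactly one kernel, and the other $K-1$ sets induce no edge. For each $n$, some outcome of $G$ has at least the expected density of $H_{k,u}$. By Claim~\ref{claim:cluster}, we conclude that
\[
\liminf_{k\to\infty}\ind(H_{k,u})\ge K\theta'(1-\theta)^{K-1}\ge\frac{\theta'}{\theta}(1-\theta)^{1/\theta}\ge\frac1e-o_u(1).
\]
This proves the theorem. \qed

\appendix

\section{Elementary bounds on point probabilities}

The following estimates are standard; compare~\cite[Appendix A]{U}.

\begin{lemma}\label{lem:phi}
The function $\phi$ has the following properties.
\begin{itemize}
\item[(1)] It is decreasing on the nonnegative integers, and $\phi(t)=(1+o_t(1))(2\pi t)^{-1/2}$.
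\item[(2)] For $k\ge1$ and $0\le s\le k$, the maximum of $\binom ks\sigma^s(1-\sigma)^{k-s}$ over $\sigma\in[0,1]$ is attained at $\sigma=s/k$ and equals $\phi(s)\phi(k-s)/\phi(k)$.
\item[(3)] For all integers $s,r\ge0$, we have $\phi(s)\phi(r)\le\phi(s+r)$.
\item[(4)] For $j\ge1$, $N\ge0$ and $p\in(0,1)$, we have $\IP[\Bin(N,p)=j]\le\phi(j)(1-p)^{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\phi(1)<\phi(0)$, and $\phi(t+1)/\phi(t)=(1+1/t)^t/e<1$ for $t\ge1$. Together with Stirling's formula, this gives (1). For (2), differentiate to locate the maximum and substitute $\sigma=s/k$. Part (3) is trivial for $s=r=0$. Otherwise it follows from (2) with $k=s+r$, since the maximum there is a probability. Finally,
\[
\binom Njp^j(1-p)^{N-j}\le\frac{(Np)^je^{-Np}}{j!}\,(1-p)^{-j},
\]
and $x^je^{-x}$ is maximized on $[0,\infty)$ at $x=j$. This gives (4).
\end{proof}

\end{document}
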